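\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hq}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\Eu}{\mathcal E}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\MI}{M_{\mathrm I}}
\newcommand{\MII}{M_{\mathrm{II}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\arabic*.,leftmargin=*,listparindent=\parindent}
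\newcommand{\step}[1]{\item\emph{#1}\\}

\title{Hyperbolic contact manifolds with large automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q45, 32M05, 53D10}
\keywords{holomorphic contact structure; contact hyperbolicity; automorphism group; twistor space; Reeb manifold}

\begin{document}
\begin{abstract}
The automorphism group of a contact-hyperbolic manifold of complex dimension $2N+1$ is a real Lie group. Bracci, McKay and Ugolini left open the sharp bound on its dimension. We show that the bound is $2N^2+5N+3$, attained only by the twistor space of quaternionic hyperbolic space.

Our first main theorem lists every contact-hyperbolic manifold whose group has dimension greater than $2N^2+N+3$. Besides that twistor space there are exactly five, all with $N\le2$.

Our second main theorem treats Reeb manifolds. For every $N\ge2$ the sharp bound is $2N^2+N+3$, and we find all manifolds which attain it.
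\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper determines how much symmetry a hyperbolic holomorphic contact structure can have.

Let $V$ be a holomorphic contact structure on a connected complex manifold $M$ of dimension $2N+1\ge3$. Demailly \cite{Dem} defined a Kobayashi--Royden pseudometric $\kappa_V$ using only the holomorphic discs tangent to $V$. Its integral along paths tangent to $V$ gives a pseudodistance $k_V$. Following Bracci, McKay and Ugolini \cite{BMU}, we call $(M,V)$ \emph{(complete) contact-hyperbolic} if $k_V$ is a (complete) distance. The group $\Aut_VM$ of biholomorphisms preserving $V$ is then a Lie group. We write
\[
d_M:=\dim_\R\Aut_VM .
\]

The bound $d_M\le 2N^2+5N+4$ is proved in \cite[Theorem~3.5]{BMU}. Its authors pose the problem of finding the sharp bound, and point to Isaev's classification of highly symmetric Kobayashi hyperbolic manifolds \cite{Isa} as the kind of result that is missing. They obtain more for \emph{Reeb manifolds}, which carry a $\C$-complete contact vector field, transverse to $V$, with free flow. For Reeb $3$-folds they prove $d_M\le7$, with a unique extremal manifold \cite[Theorem~1.3]{BMU}. For Reeb $5$-folds they prove $d_M\le19$, and ask for the cases of equality \cite[\S9.6]{BMU}.

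We have two aims:
\begin{enumerate}
\item to find the sharp bound in every dimension, and to classify all manifolds near it, with no further hypothesis;
\item to find the sharp bound, and its cases of equality, for Reeb manifolds of every dimension.
\end{enumerate}
One observation drives the proofs. Two commuting symmetries cannot span a complex line inside a contact hyperplane. From this we deduce that either the automorphism group is semisimple or its isotropy is small.

The semisimple examples are classical. They are twistor spaces of Wolf's quaternionic symmetric spaces \cite{Wolf}, and their horizontal curvature is negative by Griffiths and Schmid \cite{GS}. Seo \cite{Seo} proved that they are complete hyperbolic. Seo also showed that hyperbolic bracket generating distributions, homogeneous under a linear semisimple group, are covered by flag domains. We assume neither homogeneity nor semisimplicity. We use the moment map as Beauville \cite{Bea} does for Fano contact manifolds. Kruglikov and Winther \cite{KW} solved a parallel problem for almost quaternion-Hermitian manifolds, with the same maximal dimension. Their result does not apply here, since a contact-hyperbolic manifold need not be a twistor space.

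\subsection{Statement of the main theorems}
Give $\PP^{2N+1}$ the contact structure of the symplectic form $\sum_{k=0}^Ndz_k\wedge dw_k$. The twistor space of quaternionic hyperbolic space is the domain
\[
\T_N:=\Big\{\sum_{k=1}^N\big(|z_k|^2+|w_k|^2\big)<|z_0|^2+|w_0|^2\Big\}\subset\PP^{2N+1}.
\]
Give $\C^3_{z,w,y}$ the contact form $dy-w\,dz$, and consider its domains
\begin{align*}
\MI&:=\{\Im z>|w|^2\},\\
\MII&:=\{\Im z>0,\ \Im y>(\Im z)(\Re w)\}.
\end{align*}

\begin{theorem}[Classification theorem]\label{thm:A}
Let $(M,V)$ be a connected contact-hyperbolic manifold of complex dimension $2N+1$. Then
\[
d_M\le 2N^2+5N+3,
\]
with equality just when $M\cong\T_N$. Moreover, $d_M>2N^2+N+3$ if and only if $(M,V)$ is isomorphic to one of the following.
\[
\begin{array}{c|l|c}
N&M&d_M\\ \hline
\text{any}&\T_N&2N^2+5N+3\\
2&\text{twistor space of }SU(2,2)/S(U(2)\times U(2))&15\\
2&\text{twistor space of }G_{2(2)}/SO(4)&14\\
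1&\text{twistor space of }SU(2,1)/U(2)&8\\
1&\MI&7\\
1&\MII&7
\end{array}
\]
These manifolds are homogeneous, complete and pairwise nonisomorphic.
\end{theorem}

So for $N\ge3$ no value of $d_M$ lies strictly between $2N^2+N+3$ and $2N^2+5N+3$. The manifold $\MI$ is the extremal example of \cite{BMU}, and it is the only Reeb manifold in the table. Hence Theorem~\ref{thm:A} contains the bound and the uniqueness in \cite[Theorem~1.3]{BMU}, and shows that both fail without a Reeb vector field. We have not found $\MII$ in the literature.

\begin{theorem}[Reeb manifold theorem]\label{thm:B}
Let $(M,V)$ be a connected contact-hyperbolic manifold of complex dimension $2N+1\ge5$. Suppose that it has a nonzero $\C$-complete contact vector field, as every Reeb manifold does. Then
\[
d_M\le 2N^2+N+3.
\]
Equality holds if and only if $M$ is isomorphic to $S\times\C_y$, with contact form $dy+\frac12\sum_{k=1}^N(z_k\,dw_k-w_k\,dz_k)$, where $S$ is one of
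\begin{itemize}
\item the unit ball $\B^{2N}$;
\item a shell $S_r:=\{x\in\C^{2N}:r<|x|<1\}$, with $0\le r<1$;
\item a quotient $S_r/\{\pm1\}$, with $0\le r<1$.
\end{itemize}
These manifolds are pairwise nonisomorphic. Only the first is complete.
\end{theorem}

For Reeb $5$-folds the bound $19$ therefore drops to $13$. Theorem~\ref{thm:B} also shows that the threshold in Theorem~\ref{thm:A} is the last one with a finite list: uncountably many manifolds have $d_M=2N^2+N+3$. We do not classify those which have no Reeb vector field.

\subsection{Organisation of the paper}
Section~\ref{s:fields} collects facts about contact vector fields, and Section~\ref{s:ex} describes the examples. Section~\ref{s:ss} treats semisimple groups. Section~\ref{s:iso} bounds the isotropy of all other groups. Sections~\ref{s:three} and~\ref{s:high} analyse the cases that remain, and Section~\ref{s:proofs} completes the proofs.

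\section{Contact vector fields}\label{s:fields}
In this section we fix notation, draw the first consequences of hyperbolicity, and explain how a local description of the symmetries determines the manifold.

\subsection{Hamiltonians}
We identify the holomorphic and real tangent bundles, and let $L:=TM/V$. A \emph{contact vector field} is a holomorphic vector field whose local flow preserves $V$. Flows are taken in real time unless we say otherwise. Given a local contact form $\xi$, a contact vector field $X$ is determined by its \emph{Hamiltonian} $\xi(X)$, and we often identify the two. A ratio of Hamiltonians does not depend on $\xi$.

If $X,Y$ are contact vector fields with $X(p),Y(p)\in V_p$, then $(\mathcal L_X\xi)(Y)$ and $(\mathcal L_Y\xi)(X)$ vanish at $p$. Expanding these gives
\begin{equation}\label{eq:levi}
\xi([X,Y])=d\xi(X,Y)\quad\text{at }p.
\end{equation}
For $\xi=dy-w\,dz$, the field with Hamiltonian $f$ and the bracket of Hamiltonians are
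\begin{equation}\label{eq:bracket}
\begin{aligned}
X_f&=-f_w\partial_z+(f_z+wf_y)\partial_w+(f-wf_w)\partial_y,\\
\{f,g\}&=fg_y-gf_y+g_w(f_z+wf_y)-f_w(g_z+wg_y).
\end{aligned}
\end{equation}

The local \emph{cone} $\hat M$ has one more coordinate $t$, near $1$. It has symplectic form $\Omega=d(t^2\xi)$ and Euler field $\Eu=t\partial_t$. A function $f$ has \emph{degree} $k$ if $\Eu f=kf$. On the cone we write $\iota_{X_f}\Omega=-df$ and $\{f,g\}=X_fg$. The map $X\mapsto t^2\xi(X)$ identifies contact vector fields with functions of degree $2$, preserving brackets. Darboux coordinates of degree $1$ on $\hat M$ identify $M$ locally with $\PP^{2N+1}$. Quadratic forms in these coordinates make up $\fr{sp}(2N+2,\C)$.

Let $j$ be an antilinear map on the linear forms of a symplectic vector space, with $j^2=\pm1$ and $\{ja,jb\}=\overline{\{a,b\}}$. We call $j$ \emph{compatible}. The $j$-invariant quadratic forms are a real form of the symplectic Lie algebra. It is the split form if $j^2=1$. If $j^2=-1$ it is $\fr{sp}(k,l)$, where the Hermitian form $\{a,jb\}$ has signature $(2k,2l)$.

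\subsection{The Lie algebra of symmetries}
From now on $M$ is connected and contact-hyperbolic. We need two facts from \cite[Lemma~2.6, Theorem~3.5]{BMU}.
\begin{itemize}
\item Discs tangent to $V$ do not increase distance. So $M$ contains no \emph{entire $V$-curve}, that is, no nonconstant holomorphic map $\C\to M$ tangent to $V$.
\item $\Aut_VM$ is a Lie group acting smoothly and properly.
\end{itemize}
Its Lie algebra $\g$ consists of the $\R$-complete contact vector fields. We write $\C\g:=\g+i\g$ and $\g p:=\{X(p):X\in\g\}$, and likewise for subspaces of $\g$. Set
\[
\delta:=\dim\fr{sp}(N-1)=2N^2-3N+1,\qquad D:=\delta+4N+2=2N^2+N+3.
\]

The isotropy group at $p$ is compact, so its action is linear in suitable holomorphic coordinates. Its Lie algebra $\fr k$ acts faithfully on $T_pM\cong V_p\oplus L_p$, by $Z\cdot Y(p)=[Z,Y](p)$, and preserves the $L_p$-valued symplectic form on $V_p$. Let $\fr h\subseteq\fr k$ be the kernel of the action on $L_p$. Then
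\begin{equation}\label{eq:h}
\fr h\subseteq\fr{sp}(N),\qquad\dim\fr k\le\dim\fr h+1.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $X,Y\in\g$ satisfy $Y(p)=iX(p)\in V_p$. Suppose that $Z:=[X,Y]$ vanishes at $p$ and commutes with $X$ and $Y$. Then $X(p)=0$.
\end{lemma}
\begin{proof}
The group generated by the flows of $X$ and $Y$ fixes $Z$, and changes $X$ and $Y$ only by multiples of $Z$. So $Z=0$ and $Y=iX\in V$ along the orbit of $p$. The two flows commute on that orbit. Hence $s+it\mapsto e^{sX}e^{tY}p$ is holomorphic and tangent to $V$. It must be constant.
\end{proof}

\begin{lemma}\label{lem:c}
The ideal $\fr c:=\g\cap i\g$ has complex dimension at most $1$. Its nonzero elements are everywhere transverse to $V$.
\end{lemma}
\begin{proof}
Suppose that $X\in\fr c$ and $X(p)\in V_p$. Lemma~\ref{lem:flat}, with $Y=iX$, gives $X(p)=0$. Then $X$ and $iX$ both act on $T_pM$ by skew-Hermitian maps, so $X=0$. Thus $\fr c\to L_p$ is injective.
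\end{proof}
The hypothesis of Theorem~\ref{thm:B} says that $\fr c\ne0$. If $\g$ is semisimple then $\fr c=0$.

\subsection{Models}
\begin{definition}
A \emph{model} of $M$ is a contact manifold $M'$ with a Lie algebra $\g'$ of $\R$-complete contact vector fields, together with a contact isomorphism $\psi$, from an open set of $M'$ to an open set of $M$, which carries $\g'$ onto $\g$.
\end{definition}

\begin{lemma}\label{lem:model}
Take a model of $M$, and let $O$ be the orbit of a point $p'$ in the domain of $\psi$.
\begin{enumerate}
\item $O$ contains no entire curve tangent to the contact structure.
\item Suppose that $O$ is open and simply connected. Suppose that the identity is the only automorphism of $O$ preserving all ratios of Hamiltonians of $\C\g'$. Then $M\cong O$.
\end{enumerate}
\end{lemma}
\begin{proof}
The simply connected group $\tilde G$ with Lie algebra $\g$ acts on $M$ and on $M'$. The stabilisers of $p'$ and $p:=\psi(p')$ have the same identity component $K$. So $\tilde G/K$ covers both orbits. Near $gK$ the two covering maps are related by the holomorphic contact map $g\psi g^{-1}$. An entire curve as in (1) would lift to $\tilde G/K$ and project to an entire $V$-curve.

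In case (2), the orbit of $p$ is open. It is closed because the action is proper, so it is $M$. We obtain a regular covering $O=\tilde G/K\to M$, which is locally a contact isomorphism. Its deck transformations preserve each field of $\g'$. So they preserve the ratios of Hamiltonians, and are trivial.
\end{proof}
Whenever we use (2), the ratios include affine coordinates of a projective space containing $O$. The last hypothesis is then automatic.

\section{The examples}\label{s:ex}
In this section we describe the manifolds in the main theorems, and exhibit their symmetries. We see only in Section~\ref{s:proofs} that they have no further infinitesimal symmetries.

\subsection{Twistor spaces}\label{ss:twistor}
We recall Wolf's construction \cite{Wolf}. Let $\fr s$ be a complex simple Lie algebra of rank at least $2$, with minimal nilpotent orbit $\mathcal O$. Then $\PP\mathcal O$ is a compact contact manifold. The Hamiltonians of $\fr s$ are the linear forms on $\fr s$. A highest root gives a grading $\fr s=\fr s_{-2}\oplus\dots\oplus\fr s_2$, with $[\fr s_1,\fr s_1]=\fr s_2$. The point $[\fr s_2]\in\PP\mathcal O$ has stabiliser $\fr s_0\oplus\fr s_1\oplus\fr s_2$ and contact hyperplane $\fr s_{-1}$.

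Take the real form, with compact Cartan subalgebra, whose compact roots are those of even degree. Its orbit $\T(\fr s)$ through $[\fr s_2]$ is open and has compact stabiliser. It is the twistor space of a noncompact quaternionic symmetric space. So it is fibred by rational curves over a contractible base, and is simply connected. Types $C_{N+1}$, $A_3$, $G_2$ and $A_2$ give the first four rows of Theorem~\ref{thm:A}.

An invariant Hermitian metric on $\T(\fr s)$ has holomorphic sectional curvature at most a negative constant along $V$ \cite[Theorem~9.1]{GS}. By the Ahlfors--Schwarz lemma, $\kappa_V$ dominates a multiple of this complete metric. So $\T(\fr s)$ is complete contact-hyperbolic; see \cite[\S4.1]{Seo}.

Let $\fr p_N\subset\fr{sp}(N,1)$ be the stabiliser of a null quaternionic line. It has dimension $D+1$.

\begin{lemma}\label{lem:parabolic}
$(\PP^{2N+1},\fr p_N)$ is not a model of any contact-hyperbolic manifold.
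\end{lemma}
\begin{proof}
Use coordinates $(x,e,q)\in\Hq^{N-1}\times\Hq\times\Hq$ in which the Hermitian form is $h=|x|^2+2\Re(\bar eq)$ and the null line is $x=e=0$. Complex scalars act on the right. The group of $\fr p_N$ contains the maps
\[
(x,e,q)\mapsto(x+ae,\ e,\ q-a^*x-\tfrac12|a|^2e+se),\qquad (x,e,q)\mapsto(x,ge,\bar g^{-1}q),
\]
for $a\in\Hq^{N-1}$, $s\in\Im\Hq$ and $g\in\Hq\setminus0$. They move any vector with $e\ne0$ to $(0,1,h/2)$. So the open orbits in $\PP^{2N+1}$ are $\{h<0\}\cong\T_N$ and $\{h>0,\ e\ne0\}$. Their union is dense.

If $N=1$, the contact map $q\mapsto-q$ exchanges them. If $N\ge2$, the second contains the entire $V$-curve $\zeta\mapsto[a\zeta:1:1]$, for $a\ne0$. By Lemma~\ref{lem:model}, a manifold with this model is $\T_N$. But then $\dim\g\ge\dim\fr{sp}(N,1)>\dim\fr p_N$.
\end{proof}

\subsection{Two threefolds}
\begin{example}\label{ex:I}
Let $\g_{\mathrm I}$ be the real span of the Hamiltonians
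\[
c,\qquad w,\qquad \tfrac32y-zw,\qquad iy,\qquad az-i\bar aw^2\qquad(a,c\in\C).
\]
By \eqref{eq:bracket}, this is a solvable $7$-dimensional Lie algebra of complete vector fields on $\C^3$. Each of them multiplies $\Im z-|w|^2$ by a real constant. The open orbits are $\MI$ and $\{\Im z<|w|^2\}$. The second contains the entire $V$-curve $\zeta\mapsto(-i,\zeta,0)$.

The manifold $\MI$ is the Siegel domain form of \cite[Example~3.4]{BMU}. Recall from \cite[Theorem~1.2]{BMU} that a proper Reeb manifold is (complete) contact-hyperbolic exactly when its quotient by the Reeb flow is (complete) Kobayashi hyperbolic. The quotient of $\MI$ is biholomorphic to $\B^2$, so $\MI$ is complete contact-hyperbolic.
\end{example}

\begin{example}\label{ex:II}
Give $\PP^3=\PP(\C^2_e\times\C^2_q)$ the contact structure $e\cdot dq-q\cdot de=0$. Let $\g_{\mathrm{II}}$ be the Lie algebra of the $7$-dimensional group of maps
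\[
(e,q)\mapsto\big(ge,\ (g^{T})^{-1}(q+\sigma e)\big),
\]
where $g\in GL_2^+(\R)$ and $\sigma$ is real symmetric. Its Hamiltonians are the real quadratic forms vanishing on $e=0$. The group preserves $\Im(\bar e\cdot q)$ and the sign of $\Im(\bar e_1e_2)$.

Now $GL_2^+(\R)$ is simply transitive on $\{\Im(\bar e_1e_2)>0\}$. For such $e$, the vectors $\sigma e$ fill the real hyperplane $\Im(\bar e\cdot q)=0$. So there are four open orbits, given by the two signs. They are permuted by $q\mapsto-q$ and by matrices $g$ of negative determinant, so they are isomorphic. Set
\[
e=(1,z),\qquad q=(y-\tfrac12zw,\ \tfrac12w).
\]
The contact form becomes $dy-w\,dz$, and the orbit with both signs positive becomes $\MII$. It is diffeomorphic to $\R^6$.
\end{example}

\begin{proposition}\label{prop:II}
$\MII$ is complete contact-hyperbolic.
\end{proposition}
\begin{proof}
Take a holomorphic map $\C\to\MII$ tangent to $V$. Since $\Im z>0$, $z$ is constant. Since $dy=w\,dz$, so is $y$. Then $\Re w$ is bounded above, so $w$ is constant too.

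Suppose that an element of the group fixes the point $[e:q]\in\MII$, scaling $(e,q)$ by $c$. It preserves $\Im(\bar e\cdot q)\neq0$, so $|c|=1$. As $c$ determines $g$ and $\sigma$, the stabiliser is compact. So $\MII$ has an invariant Hermitian metric, which is complete.

Suppose that discs tangent to $V$ have unbounded velocity at the origin. Brody's reparametrisation \cite{Bro} gives maps tangent to $V$, on discs exhausting $\C$, with unit velocity at $0$ and uniformly bounded derivative. By homogeneity we may take them all to send $0$ to one point. A subsequence converges to an entire $V$-curve, which is impossible. So $\kappa_V$ dominates a multiple of the invariant metric. Since $k_V$ is continuous \cite[Proposition~2.8]{BMU}, it is a complete distance.
\end{proof}

\subsection{Balls and shells}\label{ss:shells}
Write $x=(z,w)\in\C^{2N}$ and $\omega=\sum dz_k\wedge dw_k$. The contact form in Theorem~\ref{thm:B} is $dy+\frac12\omega(x,dx)$. Each base $S$ in that theorem is Kobayashi hyperbolic, so $S\times\C$ is contact-hyperbolic by \cite[Theorem~1.2]{BMU}. Shells are not pseudoconvex, so neither they nor their quotients are complete. Each $S\times\C$ admits the Lie algebra
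\begin{equation}\label{eq:shell}
\fr{sp}(N)\oplus\C\partial_y\oplus\R\,i(x\partial_x+2y\partial_y),
\end{equation}
of dimension $D$.

\section{Semisimple automorphism groups}\label{s:ss}
In this section we use the moment map to show that a large semisimple algebra of symmetries forces $M$ to be a twistor space.

For a complex simple Lie algebra $\fr s$, let $2m$ be the dimension of its minimal nilpotent orbit. Every nonzero adjoint orbit has dimension at least $2m$, and no other nilpotent orbit has this dimension \cite[Chapter~4]{CM}. The dual Coxeter number of $\fr s$ is $m+1$ \cite{Wang}, which gives:
\[
\begin{array}{c|ccc}
\fr s&A_m&C_m&\fr{so}_{m+3}\ (m\ge4)\\ \hline
\dim\fr s&m(m+2)&m(2m+1)&(m+2)(m+3)/2
\end{array}
\]
For $G_2,F_4,E_6,E_7,E_8$ the pairs $(m,\dim\fr s)$ are $(3,14)$, $(8,52)$, $(11,78)$, $(17,133)$, $(29,248)$. In all cases $\dim\fr s\le m(2m+1)$.

\begin{proposition}\label{prop:ss}
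Suppose that $\g$ is semisimple and $d_M>D$. Then $\fr s:=\C\g$ has type $C_{N+1}$, or $N=1$ and it has type $A_2$, or $N=2$ and it has type $A_3$ or $G_2$. In each case $M\cong\T(\fr s)$.
\end{proposition}
\begin{proof}
Since $\fr c=0$, $\fr s$ is the complexification of $\g$.
\begin{steps}
\step{The type of $\fr s$}
Evaluating Hamiltonians gives an equivariant map $\mu\colon\hat M\to\fr s^*\cong\fr s$, of degree $2$. Choose $\hat p$ at which $\mu$ has a nonzero component in each simple factor. The adjoint orbit of $\mu(\hat p)$ has dimension at most $\dim\hat M=2N+2$. So the numbers $m_i$ of the simple factors satisfy $\sum m_i\le N+1$.

If there are several factors, or a single factor with $m\le N$, then convexity gives
\[
d_M\le\sum m_i(2m_i+1)\le N(2N+1)+3=D.
\]
So $\fr s$ is simple, $m=N+1$, and $\dim\fr s>D=2m^2-3m+4$. The list above leaves only $C_m$, $A_2$, $A_3$ and $G_2$.

\step{The model}
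The orbit of $\mu(\hat p)$ has dimension exactly $2N+2$. So $\fr s$ is transitive near $\hat p$, and $\mu$ is a local biholomorphism to that orbit. Since $\Eu\mu=2\mu$, the orbit is tangent to the radial direction. It is therefore nilpotent, and equal to $\mathcal O$.

So $\mu$ induces an equivariant local biholomorphism from a neighbourhood of a point $p\in M$ to $\PP\mathcal O$. On both sides, the contact hyperplane consists of the values of those $Y\in\fr s$ with $\langle\mu,Y\rangle=0$. Hence $(\PP\mathcal O,\g)$ is a model.

\step{The real form}
Let $\fr q\subset\fr s$ be the parabolic subalgebra fixing $p$. The complexification of $\fr k$ is $\fr q\cap\bar{\fr q}$, which contains a Cartan subalgebra of $\fr s$. So a maximal torus of $\fr k$ is a compact Cartan subalgebra of $\g$. Use it to grade $\fr s$ as in \S\ref{ss:twistor}, with $\fr q=\fr s_0\oplus\fr s_1\oplus\fr s_2$.

Conjugation sends each root to its negative. Therefore $\fr q\cap\bar{\fr q}=\fr s_0$, and the roots of degree $0$ are compact. If a root of degree $\pm1$ were compact, the orbit of its $SU(2)$ would be a rational curve tangent to $V$. Lemma~\ref{lem:model}(1) forbids this. The roots of degree $\pm2$ are sums of two noncompact roots, so they are compact. Thus the orbit of $p$ in the model is $\T(\fr s)$, and Lemma~\ref{lem:model}(2) applies.\qedhere
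\end{steps}
\end{proof}

\section{Isotropy of the other automorphism groups}\label{s:iso}
In this section we prove that a nonzero radical forces the isotropy to have a zero weight on the contact hyperplane. This lowers the bound on $d_M$ to $D+1$.

\subsection{Zero weights}
Fix a point $p$ whose orbit has maximal dimension. By the slice theorem, $\fr k$ acts trivially on $T_pM/\g p$, that is,
\begin{equation}\label{eq:slice}
\fr k\cdot T_pM\subseteq\g p.
\end{equation}
Let $\fr n$ be the largest nilpotent ideal of $\g$. Recall that $[\g,\fr r]\subseteq\fr n$ for the radical $\fr r$. So $\g/\fr n$ is reductive, and $\fr n=0$ only if $\g$ is semisimple.

We claim that
\begin{equation}\label{eq:nk}
\fr n\cap\fr k=0.
\end{equation}
Indeed, for $Z\in\fr n\cap\fr k$ the map $\ad Z$ is both nilpotent and semisimple, so zero. Then $Z$ kills $\g p$. By \eqref{eq:slice}, $Z^2=0$ on $T_pM$, so $Z=0$.

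\begin{lemma}\label{lem:top}
If some $Z\in\fr k$ is invertible on $V_p$, then $\fr n\to L_p$ is injective.
\end{lemma}
\begin{proof}
For $\lambda\ge0$, let a superscript $\lambda$ denote the kernel of $Z^2+\lambda^2$. Let $\fr a:=\{B\in\fr n:B(p)\in V_p\}$. By \eqref{eq:nk}, $\fr a$ embeds in $V_p$, so $\fr a^0=0$. Suppose that $\fr a\ne0$. Take the largest $\lambda$ with $\fr a^\lambda\ne0$, and a nonzero $B\in\fr a^\lambda$.

By \eqref{eq:slice} there is $Y\in\g^\lambda$ with $Y(p)=iB(p)$. The bracket $[Y,B]$ lies in $\fr n\cap(\g^0\oplus\g^{2\lambda})$. By \eqref{eq:levi} its value at $p$ lies in $V_p$. So
\[
[Y,B]\in\fr a^0\oplus\fr a^{2\lambda}=0.
\]
This contradicts Lemma~\ref{lem:flat}.
\end{proof}

\begin{proposition}\label{prop:zero}
If some $Z\in\fr h$ is invertible on $V_p$, then $\g$ is semisimple.
\end{proposition}
\begin{proof}
Suppose that $0\ne A\in\fr n$.
\begin{steps}
\step{A transitive semisimple algebra commuting with $A$}
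By Lemma~\ref{lem:top}, $\fr n$ embeds in $L_p$, on which $Z$ acts trivially. So $Z$ lies in the centraliser $\fr b$ of $\fr n$, which is an ideal. Hence $[Z,\g]\subseteq\fr b$.

The radical of $\fr b$ is a solvable ideal of $\g$. Its derived algebra lies in $\fr n$, so commutes with $\fr b$. Hence this radical is nilpotent, lies in $\fr n$, and is central in $\fr b$. So $\fr s:=[\fr b,\fr b]$ is semisimple. It contains $[Z,[Z,\g]]=[Z,\g]$.

By \eqref{eq:slice}, $V_p=Z\cdot V_p\subseteq\g p$. Applying $Z$ again gives $V_p\subseteq[Z,\g]p\subseteq\fr sp$. By \eqref{eq:levi}, $\fr sp=T_pM$.

\step{An invariant function}
Near $p$, normalise $\xi$ by $\xi(A)=1$. Every $Y\in\fr s$ commutes with $A$, so preserves $\xi$. Hence $Y\xi(Y')=\xi([Y,Y'])$ for $Y,Y'\in\fr s$. Take a basis $Y_k$ of $\fr s$ in which the Killing form is diagonal, with entries $\epsilon_k=\pm1$. Put $h_k:=\xi(Y_k)$. The function $\sum\epsilon_k|h_k|^2$ is $\fr s$-invariant, so it is constant near $p$.

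By Lemma~\ref{lem:c}, $\fr s\cap i\fr s=0$. So $\C\fr s$ is semisimple, and does not contain $A$. Therefore $1,h_1,h_2,\dots$ are linearly independent over $\C$. But for linearly independent holomorphic functions $f_k$, the products $f_k\bar f_l$ are linearly independent. This is a contradiction.\qedhere
\end{steps}
\end{proof}

\subsection{Subalgebras of the symplectic algebra}
\begin{lemma}\label{lem:sub}
Let $\fr h\subseteq\fr{sp}(N)$ be a subalgebra, no element of which is invertible on $\C^{2N}$. Then either $\fr h$ is conjugate to $\fr{sp}(N-1)$, or $\dim\fr h\le\delta-2$.
\end{lemma}
\begin{proof}
A generic element of a maximal torus has a kernel. So some irreducible summand $U\subseteq\C^{2N}$ has a zero weight. Its highest weight $\lambda$ lies in the root lattice, so the sum of $\langle\lambda,\alpha^\vee\rangle$ over the positive roots is even. Hence $U$ has no invariant symplectic form \cite[VIII, \S7.5, Proposition~12]{Bou}, and $U$ is isotropic. The centre of $\fr h$ acts trivially on $U$. With $m:=\dim_\C U$ we get
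\[
\fr h\subseteq\fr{su}(m)\oplus\fr{sp}(N-m).
\]

If $m=1$ we are done, because a compact simple Lie algebra has no subalgebra of codimension $1$. The case $m=2$ does not occur, because $\C^2$ has no zero weight for $\fr{su}(2)$. If $3\le m\le N$ then
\[
\dim\fr h\le m^2-1+(N-m)(2N-2m+1).
\]
The right side is convex in $m$. It equals $\delta-(8N-22)$ at $m=3$ and $\delta-(N-1)(N-2)$ at $m=N$. Both are at most $\delta-2$.
\end{proof}

\begin{corollary}\label{cor:iso}
Suppose that $\g$ is not semisimple and $d_M\ge D$. Then $\fr h$ is conjugate to $\fr{sp}(N-1)$, and $d_M\le D+1$. If $d_M=D+1$, then $M$ is homogeneous and $\fr k\ne\fr h$.
\end{corollary}
\begin{proof}
By \eqref{eq:h}, $d_M\le(4N+2)+\dim\fr h+1$. Apply Proposition~\ref{prop:zero} and Lemma~\ref{lem:sub}.
\end{proof}

\section{Three dimensional contact manifolds}\label{s:three}
In this section $N=1$, so $D=6$. We find the symmetry algebras of dimension $7$ by computing their Hamiltonians.

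\begin{proposition}\label{prop:three}
Suppose that $N=1$, that $\g$ is not semisimple, and that $d_M>6$. Then $(M,\g)$ is isomorphic to $(\MI,\g_{\mathrm I})$ or $(\MII,\g_{\mathrm{II}})$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:iso}, $d_M=7$, $M$ is homogeneous, and $\fr k=\R Z$, where $Z$ is nonzero on $L_p$.
\begin{steps}
\step{The weights of $Z$}
Suppose that $Z$ is invertible on $V_p$. Then it is invertible on $T_pM\cong\g/\R Z$, so its centraliser in $\g$ is $\R Z$. Since $\ad Z$ is semisimple, the reductive algebra $\g/\fr n$ has rank at most $1$, and so dimension at most $3$. But $\dim\fr n\le2$ by Lemma~\ref{lem:top}, a contradiction.

So $Z$ has a kernel on $V_p$. Its two eigenvalues on $V_p$ add up to its eigenvalue on $L_p$. After rescaling $Z$, there are coordinates centred at $p$ with $Z=i(w\partial_w+y\partial_y)$.

\step{Darboux coordinates}
Averaging against a character, choose $\xi$ with $\mathcal L_Z\xi=i\xi$. Then
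\[
\xi=a\,dy+b\,dw+(cw+ey)\,dz,
\]
with $a,b,c,e$ functions of $z$. Take $ay+bw$ as the new $y$. Then $\xi=dy-w\,dz$, where the new $w$ is linear in the old $w,y$. The contact condition says that $z,w,y$ are coordinates. The form of $Z$ is unchanged.

In this proof, the \emph{order} of a Hamiltonian is its degree of homogeneity in $(w,y)$. On order $k$, $\ad Z$ is multiplication by $i(k-1)$. Orders $k$ and $l$ bracket to order $k+l-1$. So $\g=\g^0\oplus\g^1$, where $\g^0$ has dimension $3$ and order $1$, while $\g^1$ has dimension $4$ and orders $0$ and $2$.

Fields of order $2$ vanish at $p$, so an element of $\g^1$ is determined by its part of order $0$. Since $\g^1$ is invariant under $\ad Z$,
\[
\g^1=\{f+Q(f):f\in P\}.
\]
Here $P$ is a $2$-dimensional complex space of functions of $z$, and $Q$ is antilinear, with values of order $2$. By Lemma~\ref{lem:c}, $Q\ne0$.

\step{The algebra $\g^0$}
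We have $\g^0p=\C\partial_z\subset V_p$. By Lemma~\ref{lem:flat}, $\g^0/\R Z$ is not abelian. So $\g^0$ has a basis $Z,A,B$ with $[A,B]=A$.

A field of order $1$ is the prolongation of a field $a(z)\partial_z+b(z)y\partial_y$. Prolong a change of variables $(z,y)\mapsto(\phi(z),\chi(z)y)$ to arrange that $A=\partial_z$. After translating $z$ and subtracting a real multiple of $Z$ from $B$, the Hamiltonians of $A,B,Z$ are
\[
-w,\qquad\lambda y-zw,\qquad iy,\qquad\text{with }\lambda\in\R.
\]
Then $\ad A=\partial_z$, and $\ad B$ multiplies $z^kw^ly^n$ by $k+l(\lambda-1)+(n-1)\lambda$.

\step{The map $Q$}
Both $\ad A$ and $\ad B$ preserve $P$ and commute with $Q$. Since $[A,B]=A$, $\partial_z$ is nilpotent on $P$. So $P=\langle1,z\rangle$. Put $Q_1:=Q(z)$ and $Q_0:=Q(1)=\partial_zQ_1$. Then $Q_1\ne0$, $\partial_z^2Q_1=0$ and $(\ad B)Q_1=(1-\lambda)Q_1$.

Write $Q_1=aw^2+bwy+cy^2$, with $a,b,c$ affine in $z$. The brackets
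\[
\{1,Q_1\}=bw+2cy,\qquad\{z,Q_1\}=(zb+2a)w+(2cz+b)y
\]
lie in $\C\g^0=\langle w,zw,y\rangle$. So $b$ is constant and $c=0$. The eigenvalues of $\ad B$ on $w^2$, $zw^2$, $wy$ are $\lambda-2$, $\lambda-1$, $\lambda-1$. This leaves two cases:
\[
\lambda=\tfrac32,\ \ Q_1=\gamma w^2;\qquad\text{or}\qquad\lambda=1,\ \ Q_1=\alpha zw^2+\beta wy.
\]

\step{The case $\lambda=3/2$}
Here $Q_0=0$. The bracket $\{z+Q_1,iz-iQ_1\}=-4i\gamma w$ lies in $\g^0$, so $\gamma$ is imaginary. Rescaling $(z,y)$ by a real number, we get $\gamma=-i$. So $(\C^3,\g_{\mathrm I})$ is a model. By Example~\ref{ex:I} and Lemma~\ref{lem:model}, $M\cong\MI$.

\step{The case $\lambda=1$}
Here $Q_0=\alpha w^2$. If $\alpha=0$, then the ideal $\fr c$ consists of the constants, although $\{1,Q_1\}=\beta w\ne0$. So $\alpha\ne0$. The bracket $\{Q_0,Q_1\}=-\alpha(2\alpha+\beta)w^3$ has order $3$, so vanishes. Thus $Q_1=-2\alpha ws$, where $s:=y-zw/2$. Next, $\{1+Q_0,z+Q_1\}=-4\alpha w$ lies in $\g^0$, so $\alpha$ is real. Rescaling $(w,y)$, we get $\alpha=\pm1$.

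Pass to homogeneous coordinates $[t:z:w:s]$ on $\PP^3$, with symplectic form $2\,dt\wedge ds+dz\wedge dw$. Then $\g$ is the real span of
\[
tw,\quad ts-\tfrac12zw,\quad i(ts+\tfrac12zw),\quad ct^2+\bar c\alpha w^2,\quad ctz-2\bar c\alpha ws\qquad(c\in\C).
\]
Choose $\kappa$ with $\kappa^2=\alpha$, and define an antilinear map by
\[
jt=\kappa w,\qquad jw=t/\kappa,\qquad jz=-2\kappa s,\qquad js=-z/(2\kappa).
\]
It is compatible, and $j^2=\alpha$. It fixes each form listed. So $\g$ consists of the $j$-invariant quadratic forms vanishing on the Lagrangian plane $t=w=0$.

If $\alpha=-1$, this plane is a null quaternionic line and $\g=\fr p_1$, contrary to Lemma~\ref{lem:parabolic}. So $\alpha=1$, and real Darboux coordinates identify $\g$ with $\g_{\mathrm{II}}$. By Example~\ref{ex:II} and Lemma~\ref{lem:model}, $M\cong\MII$.\qedhere
\end{steps}
\end{proof}

\section{Contact manifolds of higher dimension}\label{s:high}
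In this section $N\ge2$. We decompose $\g$ under $\fr{sp}(N-1)$ to exclude the value $D+1$. Then we identify the extremal Reeb manifolds, first locally and then globally.

\subsection{The Lie algebra}
\begin{proposition}\label{prop:high}
Suppose that $N\ge2$, that $\g$ is not semisimple, and that $d_M\ge D$. Then $d_M=D$. If also $\fr c\ne0$, then $\C^{2N}\times\C$, with contact form $dy+\frac12\omega(x,dx)$ and Lie algebra \eqref{eq:shell}, is a model of $M$.
\end{proposition}
\begin{proof}
Take $p$ as in Section~\ref{s:iso}. By Corollary~\ref{cor:iso}, $\fr h=\fr{sp}(N-1)$.
\begin{steps}
\step{Decomposing $\g$}
As an $\fr h$-module, $T_pM=\C^{2N-2}\oplus\C^3$, with $\C^3$ trivial. The quotient $\fr k/\fr h$ is also trivial. By \eqref{eq:slice},
\[
\g=\fr h\oplus\fr m\oplus\fr z,\qquad\dim\fr z=d_M-D+6.
\]
Here $\fr z$ is the centraliser of $\fr h$, and $\fr m\cong\C^{2N-2}$ is an irreducible real module. Since $\dim_\R\fr c\le2$, we have $\fr c\subseteq\fr z$, $[\fr c,\fr m]=0$ and $\fr m\cap i\fr m=0$.

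\step{Splitting the cone}
Take coordinates $(x,u)\in\C^{2N-2}\times\C^3$ in which $\fr h$ acts linearly. By averaging, take an $\fr h$-invariant contact form. Let $W$ be the space of linear forms in $x$. The symmetric powers $S^kW$ are irreducible and pairwise nonisomorphic. So the contact form is a $1$-form in $u$ plus $\phi(u)\,\omega(x,dx)$, and $\phi(0)\ne0$. Dividing by $2\phi$,
\[
\xi=\xi_F+\tfrac12\omega(x,dx),
\]
where $\xi_F$ is a contact form on $F:=\{x=0\}$.

On the cone, rename $tx$ as $x$. Then $\hat M$ is locally the symplectic product $\C^{2N-2}\times\hat F$. We have $\C\fr h=S^2W$, and $\fr z$ consists of functions on $\hat F$. Since $\C\fr m\cong W\oplus W$,
\[
\C\fr m=W\otimes E,
\]
for a $2$-dimensional space $E=\langle e_1,e_2\rangle$ of functions of degree $1$ on $\hat F$. The ratio $e_2/e_1$ is not constant. So $de_1\wedge de_2\ne0$ generically, and $S^2E$ embeds in the functions on $\hat F$.

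\step{The bracket on $\fr m$}
Let $j$ be the compatible quaternionic structure on $W$ which defines $\fr h$. By Schur's lemma, the conjugation of $\C\fr m$ fixing $\fr m$ is $j\otimes j$, for an antilinear map $j$ on $E$ with $j^2=-1$. For $\ell,\ell'\in W$ and $e,e'\in E$,
\[
\{\ell e,\ell'e'\}=\{\ell,\ell'\}\,ee'+\{e,e'\}\,\ell\ell'.
\]
The first term lies in $\C\fr z$ and the second in $\C\fr h$. So $\{e,e'\}$ is constant. Since $[\fr m,\fr m]\subseteq\fr h\oplus\fr z$, we get $\{je,je'\}=\overline{\{e,e'\}}$. We also see that $\fr z$ contains the space $\fr i$ of $j$-invariant elements of $S^2E$. This space has real dimension $3$, and $\fr i\cap i\,\fr i=0$.

The algebra $\fr z$ normalises $\fr m$. So it acts on $E$, commuting with $j$, by a representation $\rho\colon\fr z\to\fr{gl}_1(\Hq)$. Both $\fr z_0:=\ker\rho$ and $\fr s:=\fr h\oplus\fr m\oplus\fr i$ are ideals of $\g$, and $\fr c\subseteq\fr z_0$.

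\step{The case $\{e_1,e_2\}=0$}
The generic fibres of $(e_1,e_2)$ on $\hat F$ are Lagrangian. Elements of $\fr z_0$ are constant on them, so $\fr z_0$ is abelian. By \eqref{eq:nk}, $\fr z_0$ embeds in $T_pF$. By \eqref{eq:levi}, $\fr z_0p\cap V_p$ is isotropic in the symplectic plane $T_pF\cap V_p$, so it lies in a complex line. By Lemma~\ref{lem:flat} it is not the whole line. Hence $\dim\fr z_0\le3$. As $\fr i\subseteq\fr z_0$, we find $\fr z_0=\fr i$, and so $\fr c=0$.

Suppose that $d_M>D$. Then $\dim\fr z\ge7$, so $\rho$ is onto. Choose $f\in\fr z$ with $\rho(f)=1$. The map $\ad f$ is $2$ on $\fr i$ and $0$ on $\fr z/\fr i$. So $\fr z=\fr i\oplus\fr l$, where $\fr l\cong\fr{gl}_1(\Hq)$ is the centraliser of $f$.

Work on $\hat F$, near a generic point. The field $\Eu-X_f$ is tangent to the Lagrangian fibres. So
\[
\theta:=\tfrac12\iota_{\Eu-X_f}\Omega=q_1\,de_1+q_2\,de_2
\]
for some functions $q_1,q_2$. Since $d\theta=\Omega$ and $\mathcal L_\Eu\theta=2\theta$, the functions $e_k,q_k$ are Darboux coordinates of degree $1$. For $g\in\fr l$, the field $X_g$ commutes with $\Eu$ and $X_f$, so preserves $\theta$. By homogeneity,
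\[
g=\theta(X_g)=q_1\{g,e_1\}+q_2\{g,e_2\}.
\]

Let $E':=\langle q_1,q_2\rangle$, and extend $j$ to $E'$ so that it is compatible. We have shown that $\g$ consists of the $j$-invariant quadratic forms in
\[
S^2W\oplus E\cdot(W\oplus E\oplus E').
\]
The Hermitian form of $j$ is definite on $W$ and split on $E\oplus E'$, and $E$ is null. So $(\PP^{2N+1},\fr p_N)$ is a model, contrary to Lemma~\ref{lem:parabolic}. Hence $d_M=D$.

\step{The case $\{e_1,e_2\}\ne0$}
Now $\fr s$ is $\fr{sp}(N)$ or $\fr{sp}(N-1,1)$, and $\g=\fr s\oplus\fr z_0$. So $\dim\fr z_0=d_M-D+3$.

The commuting fields $X_{e_1},X_{e_2}$ split $\hat F$ locally into a symplectic product $\C^2\times\Sigma$. The functions on $\Sigma$ are those commuting with $E$, so $\Eu$ induces a vector field on $\Sigma$. Near a point where it is nonzero, $\frac12\iota_\Eu\Omega_\Sigma=\tau^2dy$, with $\tau$ of degree $1$ and $y$ of degree $0$. Adjoin suitable multiples of $e_1,e_2$ to the coordinates $x$, and set $\tau=1$. We obtain coordinates $(x,y)\in\C^{2N}\times\C$ on $M$ in which
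\[
\xi=dy+\tfrac12\omega(x,dx).
\]
Here $\fr s$ acts linearly on $x$, and the Hamiltonians in $\fr z_0$ are functions of $y$. Their bracket is that of the vector fields $\phi(y)\partial_y$.

By Lie's theorem on vector fields in one variable \cite[Chapter~2]{Olv}, $\dim_\C\C\fr z_0\le3$, with equality only for $\fr{sl}_2(\C)$. If $\fr c\ne0$, then $\fr c$ is a $1$-dimensional ideal of $\C\fr z_0$, so $\dim_\C\C\fr z_0\le2$. In both cases
\[
\dim_\R\fr z_0=\dim_\C\C\fr z_0+\dim_\C\fr c\le3.
\]
Hence $d_M=D$.

\step{The model when $\fr c\ne0$}
By step 4 we are in the case of step 5, with $\dim\fr z_0=3$. Reparametrise $y$ so that $\fr c=\C\partial_y$. As $\fr z_0$ normalises $\fr c$,
\[
\fr z_0=\C\partial_y\oplus\R\,c\,(x\partial_x+2y\partial_y)
\]
for some $c\in\C\setminus0$. So $\C^{2N}\times\C$ is a model. Every complex line in $\C^{2N}$ lifts, by integrating $dy=-\frac12\omega(x,dx)$, to an entire curve tangent to the contact structure. By Lemma~\ref{lem:model}(1), the orbit of a generic point $x_0$ of the chart, projected to $\C^{2N}$, contains no complex line.

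Suppose that $\fr s=\fr{sp}(N-1,1)$, with Hermitian form $h$. We can take $h(x_0)\ne0$, and then the orbit contains the level set of $h$ through $x_0$. As $N\ge2$, there is a nonzero null vector $n$ orthogonal to $x_0$. The line $x_0+\C n$ lies in this level set, a contradiction. So $\fr s=\fr{sp}(N)$. If $\Re c\ne0$, the orbit is $\C^{2N}\setminus0$, which also contains lines. So $c$ is imaginary.\qedhere
\end{steps}
\end{proof}

\subsection{The extremal Reeb manifolds}
\begin{proposition}\label{prop:global}
Suppose that $M$ has the model in Proposition~\ref{prop:high}. Then $M$ is one of the manifolds $S\times\C$ of Theorem~\ref{thm:B}.
\end{proposition}
\begin{proof}
Let $v\in\fr c$ correspond to $\partial_y$. By Lemma~\ref{lem:c}, there is a global contact form $\xi$ with $\xi(v)=1$.
\begin{steps}
\step{Global functions}
The functions $y$ and $x_ax_b$ are Hamiltonians of elements of $\C\g$. So they extend holomorphically to $M$, and the identities that hold in the model hold on $M$. In particular $vy=1$. Hence the complex flow of $v$ identifies $M$ with $S\times\C$, where $S:=\{y=0\}$.

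The group $Sp(N)$ acts on the connected manifold $S$. The functions $x_ax_b$ give an equivariant holomorphic map $\pi\colon S\to\C^{2N}/\{\pm1\}$. On the connected dense open set $S^*:=\{\pi\ne0\}$,
\[
\xi=dy+\tfrac12\pi^*\omega(x,dx).
\]
By the contact condition, $\pi$ is a local biholomorphism on $S^*$. There is no entire curve in $S$, since it would lift to an entire $V$-curve.

\step{The set $S^*$}
The orbits of $Sp(N)$ in $S^*$ are compact real hypersurfaces. The function $|x|$ induces a local homeomorphism from the connected Hausdorff space $S^*/Sp(N)$ to $(0,\infty)$. This is a homeomorphism onto an interval $(r,R)$. So $\pi$ is a proper local biholomorphism from $S^*$ onto $\{r<|x|<R\}/\{\pm1\}$, and hence a covering.

Shells are simply connected, so $S^*$ is a shell or its quotient by $\pm1$. It contains no entire curve, so $R<\infty$. Rescaling $(x,y)$, we get $R=1$. If $S=S^*$ we are done.

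\step{The set $\pi^{-1}(0)$}
Suppose that this set is not empty. Then $r=0$. The set $\{|x|=\varepsilon\}$ is a single orbit, and for small $\varepsilon$ it meets any given neighbourhood of a point of $\pi^{-1}(0)$. Distinct orbits have disjoint invariant neighbourhoods, so $\pi^{-1}(0)$ is a single orbit.

Being analytic, it is a compact complex submanifold. The fields of $\fr{sp}(N)$ are $\C$-complete on it. As $S$ has no entire curve, they vanish on it, so it is one point. Near this point the action is the standard representation, whose orbits are spheres. So $S^*$ is the punctured ball, not its quotient. By the removable singularity theorem, $x\colon S\to\B^{2N}$ is a holomorphic bijection.\qedhere
\end{steps}
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}
It remains to assemble the cases and to check that the lists have no repetitions.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
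Suppose that $d_M>D$. If $\g$ is semisimple, Proposition~\ref{prop:ss} puts $M$ in one of the first four rows, with the stated $d_M$. Otherwise $N=1$ by Proposition~\ref{prop:high}, and Proposition~\ref{prop:three} puts $M$ in one of the last two rows, with $d_M=7$. The bound and its case of equality follow.

Conversely, by Section~\ref{s:ex} each manifold in the table is homogeneous and complete contact-hyperbolic, with $d_M$ at least the stated value. So the previous paragraph applies to it.

The domains $\MI,\MII\subset\C^3$ contain no rational curve, so they are not twistor spaces. Their algebras are therefore $\g_{\mathrm I}$ and $\g_{\mathrm{II}}$. Only the first is solvable, so $\MI\not\cong\MII$.

For a twistor space $\T(\fr s)$ in the table, $d_M\ge8$. So $\C\g$ is one of the algebras of Proposition~\ref{prop:ss}, for the same $N$, and contains $\fr s$. By the dimensions of their smallest representations, $A_2$ does not embed in $C_2$, neither $A_3$ nor $G_2$ embeds in $C_3$, and $G_2$ does not embed in $A_3$. Hence $\C\g=\fr s$.
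\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\fr c\ne0$, $\g$ is not semisimple. Proposition~\ref{prop:high} gives $d_M\le D$. Propositions~\ref{prop:high} and~\ref{prop:global} give the list when $d_M=D$. By \S\ref{ss:shells}, every manifold in the list has $d_M=D$, and only $\B^{2N}\times\C$ is complete.

An isomorphism between two of them preserves $\fr c$, so it preserves the contact form up to a constant. It also preserves the unique simple ideal $\fr{sp}(N)$ of \eqref{eq:shell}. Sum the squared moduli of the Hamiltonians of an orthonormal basis of this ideal. The result is a multiple of $|x|^4$. So the isomorphism preserves $|x|$ up to a constant factor. The range of $|x|$ then determines $r$, and distinguishes the ball from the shells. The fundamental group distinguishes $S_r$ from $S_r/\{\pm1\}$.
\end{proof}

\end{document}
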